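\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}{Theorem}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\B{\mathbb B}
\newcommand\cA{\mathcal A}
\newcommand\cG{\mathcal G}
\newcommand\cK{\mathcal K}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cP{\mathcal P}
\newcommand\cV{\mathcal V}
\newcommand\sD{\mathsf D}
\newcommand\sH{\mathsf H}
\newcommand\fh{\mathfrak h}
\newcommand\eps{\varepsilon}

\begin{document}
\title[Periodic potentials with open gaps]
{On the topology of the space of periodic potentials with open gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a crystallographic group of $\R^d$, $d\ge 3$, containing no mirror reflection. We determine the weak homotopy type of the space of smooth real $G$-invariant potentials $V$ for which finitely many prescribed gaps of $-\Delta+V$ are open. It classifies the Bloch bundles together with one invariant vector, which records the ground state. In particular, two potentials on $\R^3$ with the same period lattice and with the $k$-th gap open can be joined without closing that gap. We also obtain real potentials whose spectral subspace below a gap has no localized Wannier basis ($d\ge4$), or no symmetric one ($d=3$).
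\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $V$ be a smooth real function on $\R^d$, invariant under a crystallographic group $G$. When the spectrum of $-\Delta+V$ has a gap, the states below the gap form a vector bundle over the Brillouin torus, the Bloch bundle. Since the work of Avron, Seiler and Simon \cite{ASS}, insulators have been classified by such bundles and by their $K$-theory; see Kitaev \cite{Kitaev}, Freed and Moore \cite{FM} and, for the symmetry class of a real potential, De Nittis and Gomi \cite{DG}. For lattice Hamiltonians without periodicity, complete invariants were recently obtained by Chung and Shapiro \cite{ChS}.

In these classifications one deforms projections or general lattice Hamiltonians. This leaves two questions about the Schr\"odinger operator itself. Which bundles occur below a gap of $-\Delta+V$? If two potentials have the same bundle, are they joined by a path of \emph{potentials} along which the gap stays open? In dimension one, the answers can be read from Birkhoff coordinates \cite{KP}. In dimension two, Shapiro and Weinstein \cite{SW} have matched the indices of certain strongly magnetic operators with those of their tight-binding limits. We know of no published determination of the components of the space of gapped potentials in any dimension $d\ge2$, even for a single gap and $G=\Z^d$. There is also a reason to expect restrictions. The heat kernel of $-\Delta+V$ is positive, and this constrains the bottom of the spectrum, which is part of every bundle in question.

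We answer both questions when $d\ge3$ and $G$ contains no mirror reflection, and we do so for families. For a finite set $I$ of positive integers, let $\cV_I$ be the space of invariant potentials whose $k$-th gap is open for every $k\in I$. We prove that the map
\[
 V\longmapsto(\text{spectral projections below these gaps},\ \text{ground state})
\]
is a weak homotopy equivalence from $\cV_I$ to the space of all flags of invariant projections with a marked invariant vector (Theorem~\ref{main}). Thus positivity imposes exactly one condition on the bundles: the lowest one must contain an invariant vector at quasimomentum zero. For $G=\Z^3$ the space $\cV_I$ is path connected, whereas for $G=\Z^4$ and $k\ge 2$ the space $\cV_{\{k\}}$ has infinitely many components (Theorem~\ref{lattice}). No stabilization by additional bands is involved.

The proof passes through the nonlocal operators $-\Delta+V-K$ with $K(x,y)\ge0$. The main observation is that the sign condition on $K$ can be achieved without changing any of the spectral projections. One lowers the bottom of the spectrum near quasimomentum zero, by an operator whose kernel is positive and slowly varying. The nonlocal term is then replaced by thin wires of high conductivity. That such wires produce nonlocal energies is known from homogenization; see Bellieud and Bouchitt\'e \cite{BB} and especially Camar-Eddine and Seppecher \cite{CS}. We need a version of their construction with parameters and symmetry, and we prove it in full. The use of embedded graphs to control low eigenvalues goes back to Colin de Verdi\`ere \cite{CdV}.

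The result has consequences for Wannier functions. For real periodic potentials, localized Wannier bases exist in dimension one (Kohn \cite{Kohn}), for a single band (Nenciu \cite{Nenciu}), and in dimension at most three (Panati \cite{Panati}). In dimension four, De Nittis and Lein \cite{DL} gave a criterion in terms of the second Chern class. We show that the criterion can fail for the whole spectral subspace below a gap of $-\Delta+V$. In dimension three, we show that this subspace can carry an obstruction to symmetric Wannier bases of the kind studied in \cite{PWV,BTY} (Theorem~\ref{wannier}).

Neither hypothesis of Theorem~\ref{main} can be dropped (Remarks~\ref{mirror} and~\ref{plane}). We do not determine the homotopy type in the plane or in the presence of mirrors.

The spaces involved are introduced in \S\ref{s1}, and the space of flags is studied in \S\ref{s2}. In \S\ref{s3} we realize flags by operators with nonnegative kernel, and in \S\ref{s4} we remove the kernel. The homotopy type of $\cV_I$ is obtained in \S\ref{s5}. Wannier functions are discussed in \S\ref{s6}.

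\section{Gapped operators and their projections}\label{s1}

Let $G$ be a discrete cocompact group of isometries of $\R^d$, let $\Gamma\subset G$ be its lattice of translations, and let $\B=\R^d/\Gamma^*$ be the Brillouin torus. Fix a fundamental polytope $D$ for $G$ and an open fundamental parallelepiped $\Omega$ for $\Gamma$. The word \emph{invariant} always refers to $G$. A complex function is \emph{$\theta$-periodic} if $u(x+\gamma)=e^{i\theta\cdot\gamma}u(x)$ for $\gamma\in\Gamma$.

Let $\cK$ be the Fr\'echet space of smooth real kernels with $K(gx,gy)=K(x,y)$ for $g\in G$, all of whose derivatives decrease faster than any power of $|x-y|$. We identify a kernel with its integral operator. Then $\cK$ is a $*$-algebra, stable under composition with $\Delta$ on either side. For $V$ smooth, real and invariant and $K\in\cK$ symmetric, the operator
\begin{equation}\label{H}
 H=-\Delta+V-K
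\end{equation}
has eigenvalues $\lambda_1(\theta)\le\lambda_2(\theta)\le\cdots$ on $\theta$-periodic functions. Its \emph{$k$-th gap is open} if $\max_\theta\lambda_k(\theta)<\min_\theta\lambda_{k+1}(\theta)$. We fix a nonempty set $I=\{k_1<\dots<k_p\}$ of positive integers and put $k_0=0$.

\begin{definition}
Let $\cN_I$ be the space of operators \eqref{H} such that $K(x,y)\ge0$ for all $x,y$ and the $k$-th gap is open for all $k\in I$. It has the topology of the pairs $(V,K)\in C^\infty\times\cK$. Let $\cV_I\subset\cN_I$ be the subspace where $K=0$.
\end{definition}

For $H\in\cN_I$, let $P_a(H)$ be the spectral projection onto everything below the $k_a$-th gap.

\begin{lemma}\label{calc}
If $K\in\cK\otimes\C$ and $1-K$ is invertible on $L^2$, then $(1-K)^{-1}-1$ belongs to $\cK\otimes\C$ and depends continuously on $K$. The projections $P_a(H)$ belong to $\cK$ and depend continuously on $H\in\cN_I$.
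\end{lemma}
\begin{proof}
Restrict a $\Gamma$-invariant operator $T$ to $\theta$-periodic functions and conjugate by $e^{i\theta\cdot x}$. This gives an operator $T(\theta)$ on $\R^d/\Gamma$. By Fourier series, $T$ has a smooth rapidly decreasing kernel exactly when the kernel of $T(\theta)$ is smooth in $(\theta,x,y)$, and the topologies correspond. The first claim now follows from
\[
 (1-K)^{-1}-1=K+K(1-K)^{-1}K .
\]
For the second, write, with $\Lambda$ large and $N$ arbitrary,
\[
 P_a(\theta)=(H(\theta)+\Lambda)^{-N}\Big(\frac1{2\pi i}\oint(z+\Lambda)^{2N}(z-H(\theta))^{-1}dz\Big)(H(\theta)+\Lambda)^{-N}.
\]
By elliptic regularity this is an operator from $H^{-2N}$ to $H^{2N}$. It is smooth in $\theta$, with derivatives continuous in $H$.
\end{proof}

Let $\fh\cong L^2(D;\R)$ be the Hilbert space of real invariant functions.

\begin{lemma}\label{PF}
For $H\in\cN_I$ the eigenvalue $\lambda_1(0)$ is simple. It has a smooth, strictly positive unit eigenfunction $\psi_H\in\fh$, which depends continuously on $H$.
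\end{lemma}
\begin{proof}
Since $K(x,y)\ge0$, replacing $u$ by $|u|$ does not increase the quadratic form of $H(0)$. So if $u$ is a real ground state, then $|u|$ is one too, and
\[
 (-\Delta+V-\lambda_1(0))|u|=K|u|\ge0 .
\]
By the strong maximum principle $|u|>0$. Thus every real ground state has a strict sign, and the eigenvalue is simple. Invariance and continuity follow from simplicity.
\end{proof}

Let $\cA$ be the closure of $\cK$ in operator norm. The decomposition $L^2(\R^d)=\ell^2(G)\otimes L^2(D)$ identifies $\cA$ with the tensor product of the real group $C^*$-algebra $A=C^*_\R(G)$ and the compact operators. Restricting $K(0)$ to $\fh$ defines a continuous representation $\eps$ of $\cA$, induced by the trivial representation of $G$. For $K\in\cK$ it is simply
\[
 (\eps(K)v)(x)=\int_{\R^d}K(x,y)v(y)\,dy .
\]

\begin{definition}
Let $\cP_I$ be the space of tuples $(P_1,\dots,P_p,v)$, where $P_1\le\dots\le P_p$ are orthogonal projections in $\cA$, each $P_a(\theta)$ has rank $k_a$, and $v\in\fh$ is a unit vector with $\eps(P_1)v=v$.
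\end{definition}

By the two lemmas, we have a continuous map
\begin{equation}\label{Phi}
 \Phi:\cN_I\to\cP_I,\qquad \Phi(H)=(P_1(H),\dots,P_p(H),\psi_H).
\end{equation}
A \emph{compact family} in a space will mean a continuous map to it from a compact metric space. We shall use the following standard criterion, which comes from considering maps of pairs defined on $(D^n,S^{n-1})$.
\begin{itemize}
\item[($*$)] An inclusion $X\subset Z$ is a weak equivalence if every compact family in $Z$ can be deformed into $X$ in such a way that the members starting in $X$ stay in $X$.
\end{itemize}

\section{The space of flags}\label{s2}

A \emph{Bloch bundle} for $G$ is a finitely generated projective Hilbert module over $A$. If $G=\Gamma$, the Serre--Swan theorem identifies it with a Real vector bundle over $\B$, that is, a complex bundle with an antilinear involution covering $\theta\mapsto-\theta$. If $G=\Gamma\rtimes F$, it is a Real bundle with a compatible action of the finite group $F$. The Bloch bundle of a projection $P\in\cA$ has as fibres the ranges of the $P(\theta)$. We write $\eps(E)$ for the space of real invariant vectors in the fibre of $E$ at $\theta=0$.

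\begin{lemma}\label{class}
The path components of $\cP_I$ correspond to the tuples $(E_1,\dots,E_p)$ of isomorphism classes of Bloch bundles such that $E_a$ has rank $k_a-k_{a-1}$ and $\eps(E_1)\ne0$. Such a component is a classifying space for
\begin{equation}\label{gauge}
 \cG=U(E_1,v)\times U(E_2)\times\dots\times U(E_p),
\end{equation}
where $U(E)$ is the group of unitary automorphisms of $E$ and $U(E_1,v)$ is the stabilizer of a unit vector $v\in\eps(E_1)$.
\end{lemma}
\begin{proof}
The isomorphism classes of the bundles of $P_1,P_2-P_1,\dots$ are locally constant on $\cP_I$. Given $E_1,\dots,E_p$ and $v$, the space of isometric module embeddings of $\bigoplus E_a$ into $A\otimes L^2(D)$ is nonempty, and it is contractible by the usual shift argument. Taking images maps it to $\cP_I$, and the fibres are free orbits of $\cG$.

Skew endomorphisms of $\eps(E_1)$ lift linearly to skew endomorphisms of $E_1$. Hence all rotations of $\eps(E_1)$ lift to $U(E_1)$, continuously near the identity. Since $-1$ also lifts, $U(E_1)$ is transitive on the unit sphere of $\eps(E_1)$. So the image of our map consists of all tuples with the given bundles. The map has local sections, because nearby flags are conjugate by unitaries depending continuously on them. It is therefore a principal $\cG$-bundle with contractible total space.
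\end{proof}

Let $\cP_I^\infty$ be the space of tuples in $\cP_I$ with all $P_a\in\cK$, the projections having the topology of $\cK$. On this space $v=\eps(P_1)v$ is smooth and varies continuously in $C^\infty$. Let $\cP_I^+\subset\cP_I^\infty$ be the subspace where $v$ is strictly positive. The map \eqref{Phi} factors through $\cP_I^+$.

\begin{lemma}\label{flags}
The maps $\cP_I^+\to\cP_I^\infty\to\cP_I$ are weak equivalences.
\end{lemma}
\begin{proof}
A flag is determined by the self-adjoint element $\sum_a P_a$, whose spectrum lies in $\{0,\dots,p\}$. Let $O$ be the open set of self-adjoint elements of $\cA$ whose spectrum lies in the open $\frac13$-neighbourhood of this set. Holomorphic functional calculus gives a deformation retraction of $O$ onto the flags and, by Lemma~\ref{calc}, of $O\cap\cK$ onto the flags in $\cK$. A continuous linear map of locally convex spaces with dense image restricts to a weak equivalence over any open set \cite{Palais}. So $O\cap\cK\to O$ is a weak equivalence. Restricting to the given ranks and pulling back the bundle of unit spheres of $\eps(P_1)$, we get the claim for the second map.

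For the first map we use $(*)$. Given a compact family in $\cP_I^\infty$, choose a smooth positive unit vector $w\in\fh$ such that $v\ne-w$ throughout the family. This is possible because such vectors $w$ do not form a relatively compact set. For $t\in[0,1]$, let $v_t$ be the normalization of $(1-t)v+tw$. Then $\langle v,v_t\rangle>-1$, and $v_t$ is positive if $t=1$ or if $v$ is positive. Choose a real $b\in C_c^\infty(\R^d)$ with $\sum_{g\in G}b(gx)=1$, and put
\[
 X_t(x,y)=\frac{v_t(x)v(y)-v(x)v_t(y)}{1+\langle v,v_t\rangle}\sum_{g\in G}b(gx)b(gy).
\]
This is a skew element of $\cK$, with $X_0=0$ and $\eps(X_t)(v+v_t)=v_t-v$. Its Cayley transform $U_t=(1-X_t)^{-1}(1+X_t)$ is therefore an orthogonal operator in $1+\cK$ with $\eps(U_t)v=v_t$. The required deformation is $(U_tP_1U_t^*,\dots,U_tP_pU_t^*,v_t)$.
\end{proof}

\section{Operators with nonnegative kernel}\label{s3}

We now show that the positive vector $v$ is all that the sign condition on $K$ requires. We need a weight which decreases rapidly, but more slowly than a given function.

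\begin{lemma}\label{weight}
Let $\kappa:[0,\infty)\to[0,\infty)$ be bounded and rapidly decreasing. There is a continuous increasing function $\omega$ with $\omega(0)=1$ and
\begin{equation}\label{kw}
 \kappa(r)\omega(r)\le C(1+r)^{-d-1},
\end{equation}
and there is a continuous, radial, rapidly decreasing, positive definite function $\phi>0$ on $\R^d$ with $\phi(0)=1$ and
\begin{equation}\label{slow}
 \omega(|\xi|)^{-1}\le\frac{\phi(z+\xi)}{\phi(z)}\le\omega(|\xi|)\qquad(z,\xi\in\R^d).
\end{equation}
\end{lemma}
\begin{proof}
Put $f_0(r)=\kappa(r)(1+r)^{d+1}$ and $f_j(r)=f_{j-1}(r)(1+r/r_j)^2$. As $f_{j-1}$ is rapidly decreasing, we can choose $r_j\ge2^j$ so large that $\sup f_j\le\sup f_{j-1}+2^{-j}$. Set
\[
 \omega(r)=\prod_{j\ge1}(1+r/r_j)^2,\qquad \phi(z)=\prod_{j\ge1}(1+|z|^2/r_j^2)^{-1}.
\]
Then \eqref{kw} holds, and \eqref{slow} follows from $1+|z+\xi|^2\le(1+|z|^2)(1+|\xi|)^2$. Each factor of $\phi$ is positive definite, because $(1+|z|^2)^{-1}=\int_0^\infty e^{-s}e^{-s|z|^2}ds$. Hence so is $\phi$.
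\end{proof}

\begin{proposition}\label{lift}
For every compact family $(P_1,\dots,P_p,v)$ in $\cP_I^+$, there is a compact family $H$ in $\cN_I$, with the same parameter space, such that $P_a(H)=P_a$ for all $a$.
\end{proposition}
\begin{proof}
Start with
\[
 H^0=(1-P_p)(1-\Delta)(1-P_p)-\sum_{a=1}^pP_a=-\Delta+1-K^0,\qquad K^0\in\cK .
\]
With $P_0=0$, this operator equals $-(p+1-a)$ on the range of $P_a-P_{a-1}$, and it is at least $1$ on the kernel of $P_p$. So it has the required gaps and projections, but $K^0$ may change sign.

Write $P=P_1$. Let $\kappa(r)$ be the supremum of $|P(x,y)|+|K^0(x,y)|$ over $|x-y|\ge r$ and over the family. It is rapidly decreasing, by compactness. Take $\omega$ and $\phi$ from Lemma~\ref{weight} and, for $0<\delta\le1$, define
\[
 T(x,y)=v(x)\,\phi(\delta(x-y))\,v(y),\qquad S=PTP .
\]
The operator $T$ is invariant, bounded and positive semidefinite. The operator $S$ lies in $\cK$ and depends continuously on the parameter, since derivatives of its kernel fall on $P$. For $t\ge0$, subtracting $tS$ from $H^0$ only lowers the block on the range of $P$. Thus $H^0-tS$ still has the required gaps and projections.

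We claim that the kernel of $S$ is positive for small $\delta$. We have $\int P(x,x')v(x')\,dx'=v(x)$, and two applications of \eqref{slow} give
\[
 \Big|\frac{\phi(\delta(x'-y'))}{\phi(\delta(x-y))}-1\Big|\le\omega(\delta|x-x'|)\,\omega(\delta|y-y'|)-1 .
\]
Consequently
\[
 \Big|\frac{S(x,y)}{\phi(\delta(x-y))}-v(x)v(y)\Big|
 \le\|v\|_\infty^2\iint\kappa(|\xi|)\kappa(|\eta|)\big(\omega(\delta|\xi|)\omega(\delta|\eta|)-1\big)\,d\xi\,d\eta .
\]
By \eqref{kw} and dominated convergence, the right side tends to $0$ with $\delta$, uniformly on the family. Also $v$ is bounded below by a positive constant. So for some $\delta$ and some $c,c'>0$,
\[
 S(x,y)\ge c\,\phi(\delta(x-y))\ge\frac{c}{\omega(|x-y|)}\ge c'|K^0(x,y)| .
\]
For $t=1/c'$, the kernel $K^0+tS$ is nonnegative, and $H=H^0-tS$ is the required family.
\end{proof}

\begin{proposition}\label{nonlocal}
The map $\Phi:\cN_I\to\cP_I^+$ is a weak equivalence.
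\end{proposition}
\begin{proof}
Let $\cM$ be the space of pairs $(H,v)$, with $H\in\cN_I$ and $v$ a positive unit vector in the range of $\eps(P_1(H))$. The map $H\mapsto(H,\psi_H)$ is a homotopy equivalence $\cN_I\to\cM$, as one sees by normalizing the segment from $v$ to $\psi_H$. It remains to consider the projection $\cM\to\cP_I^+$.

Its fibres are convex. Indeed, let $H$ and $H'$ have the same projections. For each $a$ there are numbers $\mu<\nu$ with $H\le\mu$ on the range of $P_a$ and $H\ge\nu$ on its kernel, and likewise for $H'$. These conditions, commutation with $P_a$, and the sign of the kernel all pass to convex combinations.

Now take a map $D^n\to\cP_I^+$ with a given lift over $S^{n-1}$. Proposition~\ref{lift} provides a lift over $D^n$. By convexity, the two lifts over $S^{n-1}$ are homotopic through lifts. Hence $\cM\to\cP_I^+$ is a weak equivalence.
\end{proof}

\section{Removal of the nonlocal term}\label{s4}

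From now on we assume that $d\ge3$ and that $G$ contains no \emph{mirror}, that is, no reflection in a hyperplane. Glide reflections are allowed.

Let $\sH^\theta$ be the space of $\theta$-periodic functions in $H^1_{\rm loc}$, viewed as a closed subspace of $H^1(\Omega)$. Unmarked integrals and norms are over $\Omega$. For smooth invariant real functions $\sigma\ge1$ and $W$, and a symmetric nonnegative kernel $K\in\cK$, put
\[
 q_{\sigma,W,K}(u)=\int\big(\sigma|\nabla u|^2+W|u|^2\big)+\frac12\int_\Omega\int_{\R^d}K(x,y)|u(x)-u(y)|^2\,dy\,dx .
\]
Write $K1$ for the function $\int K(\cdot,y)\,dy$. The substitution $u\mapsto\sqrt\sigma\,u$ shows that the eigenvalues of this form on $\sH^\theta$, relative to $\int\sigma|u|^2$, are those of the operator
\begin{equation}\label{liou}
 -\Delta+\frac{\Delta\sqrt\sigma}{\sqrt\sigma}+\frac{W+K1}{\sigma}-\sigma^{-1/2}K\sigma^{-1/2}.
\end{equation}
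This has the form \eqref{H}, with a nonnegative kernel that vanishes when $K$ does. We shall trade $K$ for $\sigma$, keeping $W$ fixed.

We control eigenvalues by a standard variational argument. A \emph{pencil} $(\sD,q,m)$ consists of a closed infinite-dimensional subspace $\sD\subset H^1(\Omega)$, a continuous Hermitian form on $\sD$ with $q(u)\ge\|\nabla u\|^2-C\|u\|^2$, and a bounded function $m\ge1$, the mass. Its eigenvalues are the min-max values of $q(u)/\int m|u|^2$.

\begin{lemma}\label{conv}
Let $(\sD_n,q_n,m_n)$ and $(\sD,q,m)$ be pencils with the same constant $C$. Assume the following, also along subsequences.
\begin{enumerate}
\item[(i)] If $u_n\rightharpoonup u$ in $H^1$ with $u_n\in\sD_n$, then $\int m_n|u_n|^2\to\int m|u|^2$.
\item[(ii)] If in addition $q_n(u_n)$ is bounded, then $u\in\sD$ and $q(u)\le\liminf q_n(u_n)$.
\item[(iii)] There are linear maps $R_n$ from a dense subspace of $\sD$ to $\sD_n$ such that $R_nu\to u$ in $H^1$ and $q_n(R_nu)\to q(u)$.
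\end{enumerate}
Then, for each $j$, the $j$-th eigenvalue $\lambda_j^n$ of the $n$-th pencil converges to the $j$-th eigenvalue $\lambda_j$ of $(\sD,q,m)$.
\end{lemma}
\begin{proof}
Apply $R_n$ to a nearly optimal $j$-dimensional test space. By (i), (iii) and polarization, $\limsup\lambda_j^n\le\lambda_j$. The first $j$ orthonormal eigenfunctions are therefore bounded in $H^1$. Along a subsequence realizing $\liminf\lambda_j^n$, they converge weakly. By (i) the limits are orthonormal for the mass $m$. By (ii) they lie in $\sD$, and $q(u)\le(\liminf\lambda_j^n)\int m|u|^2$ on their span.
\end{proof}

We next construct the terminals to which the wires will be attached. For small $h>0$, take the closed cubes of the grid $h\Z^d$ contained in the interior of $D$, together with their images under $G$. Call these cubes $C_i$ and their centres $x_i$. The group $G$ permutes them freely, and almost every point lies in one of them for all small $h$. Let $B_i$ be the closed ball with centre $x_i$ and radius
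\[
 \rho=h^{(d-1)/(d-2)},\qquad\text{so that}\quad \rho/h\to0,\quad h^d\rho^{2-d}=h .
\]
By rescaling a radial bump function, choose a smooth invariant $\beta_h\ge 0$ which is positive exactly on the interiors of the $B_i$, has mean $1$ on each $C_i$, and is at most $c(h/\rho)^d$.

Let $\sH_h^\theta\subset\sH^\theta$ consist of the functions equal to a constant $u(B_i)$ on each $B_i$. For such a function, let $\Pi_hu$ equal $u(B_i)$ on $C_i$ and $0$ off the cubes. Finally, fix a smooth radial function $\chi$ equal to $1$ on the unit ball and supported in the ball of radius $2$. For smooth $u$, put
\[
 M_hu(x)=u(x)+\sum_i\chi\Big(\frac{x-x_i}{\rho}\Big)\big(u(x_i)-u(x)\big).
\]

\begin{lemma}\label{term}
Let $h_n\to0$ and $\theta_n\to\theta$, and let $u_n\in\sH^{\theta_n}$ converge weakly in $H^1$ to $u$.
\begin{enumerate}
\item[(a)] If $f_n\to f$ uniformly, these being continuous periodic functions, then $\int f_n\beta_{h_n}|u_n|^2\to\int f|u|^2$.
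\item[(b)] If $u_n\in\sH^{\theta_n}_{h_n}$, then $\Pi_{h_n}u_n\to u$ in $L^2$.
\item[(c)] If $w\in\sH^\theta$ is smooth, then $M_{h_n}(e^{i(\theta_n-\theta)\cdot x}w)$ lies in $\sH^{\theta_n}_{h_n}$ and tends to $w$ in $H^1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\widehat u_n$ equal the mean of $u_n$ on each cube, and $0$ off the cubes. By Poincar\'e's inequality and Rellich's theorem, $\widehat u_n\to u$ in $L^2$. The H\"older and Sobolev--Poincar\'e inequalities give, with $h=h_n$,
\[
 \int_{C_i}\beta_h|u_n-\widehat u_n|^2\le c\Big(\frac h\rho\Big)^d\rho^2\,\|u_n-\widehat u_n\|^2_{L^{2d/(d-2)}(C_i)}\le c'h\int_{C_i}|\nabla u_n|^2 .
\]
So in (a) we may replace $u_n$ by $\widehat u_n$. The claim then follows because $\beta_h$ has mean $1$ on each cube. In case (b), the left side equals $\int_{C_i}|\Pi_hu_n-\widehat u_n|^2$, which proves (b). In (c), the correction added by $M_h$ is uniformly bounded together with its gradient, and its support meets $\Omega$ in a set of measure $O((\rho/h)^d)$.
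\end{proof}

An \emph{edge} is an ordered pair $e=(i,j)$ with $0<|x_i-x_j|\le1/h$. The group $G$ acts freely on the edges, with finitely many orbits. For $u\in\sH_h^\theta$, write $\partial_eu=u(B_j)-u(B_i)$.

\begin{lemma}\label{wire}
Fix $h$. For small $r>0$ there are nonnegative functions $\tau_e^r\in C_c^\infty(\R^d)$, with $\tau^r_{ge}(gx)=\tau_e^r(x)$, and linear maps $L_r:\sH_h^\theta\cap L^\infty\to\sH_h^\theta$ preserving the values on the balls, such that
\begin{align}
 \int_{\R^d}\tau_e^r|\nabla u|^2&\ge(1-cr)|\partial_eu|^2&&(u\in\sH_h^\theta),\label{low}\\
 \int_{\R^d}\tau_e^r|\nabla L_ru|^2&\le(1+cr)|\partial_eu|^2&&(u\in\sH_h^\theta\cap L^\infty).\label{up}
\end{align}
Moreover, $L_{r_n}u_n-u_n\to0$ in $H^1$ whenever $r_n\to0$ and the functions $u_n\in\sH_h^{\theta_n}$ are uniformly bounded and converge in $H^1$.
\end{lemma}
\begin{proof}
As $G$ has no mirrors, the points with nontrivial stabilizer form a locally finite union of affine subspaces of codimension at least two. Remove these points and the interiors of the balls from $\R^d$. What remains is a connected manifold with boundary $X$, on which $G$ acts freely and properly.

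For one edge $(i,j)$ in each orbit, join $\partial B_i$ to $\partial B_j$ by a path through the interior of $X$ which is radial near its ends. Choose the endpoints to be distinct in $X/G$. Since $d\ge3$, a small perturbation away from the ends makes the images of these finitely many paths in $X/G$ smooth, embedded and disjoint. Translating by $G$ gives disjoint arcs for all edges. Prolong each arc radially by $\rho/2$ into its two balls.

Take an edge $e=(i,j)$ whose arc had length $\ell$ before prolongation. Use normal coordinates $(s,z)$ on a thin tube around it, where $s\in[-\rho/2,\ell+\rho/2]$ is arclength and $z\in\R^{d-1}$. The metric is Euclidean up to $O(|z|)$. The tubes are disjoint. Our tube meets no ball other than $B_i$, where $s\le0$, and $B_j$, where $s\ge\ell$. Put
\[
 \tau_e^r(s,z)=\ell\,r^{1-d}\mu(z/r)\,\zeta(s).
\]
Here $\mu\ge0$ is smooth, radial, supported in the unit ball and of integral $1$. The function $\zeta\ge0$ is smooth, compactly supported in the interior of the interval, and equal to $1$ on $[-\rho/4,\ell+\rho/4]$. These choices are transported by $G$.

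For $|z|<r$, the point $(-r,z)$ is interior to $B_i$ and the point $(\ell+r,z)$ is interior to $B_j$. So for almost every such $z$,
\[
 |\partial_eu|^2\le(\ell+2r)\int_{-r}^{\ell+r}|\partial_su(s,z)|^2\,ds .
\]
Integration in $z$ gives \eqref{low}.

Let $u^e=u(B_i)+\min(1,\max(0,s/\ell))\,\partial_eu$ on the tube. Let $\xi_e^r$ equal $1$ for $|z|\le r$, equal $2\log|z|/\log r-1$ for $r\le|z|\le\sqrt r$, and vanish for $|z|\ge\sqrt r$. Define
\[
 L_ru=u+\sum_e\xi_e^r\,(u^e-u).
\]
Each correction vanishes on the balls, in particular near the ends of the tube, so it extends by zero. On the support of $\tau_e^r$ we have $L_ru=u^e$, which gives \eqref{up}. Since $d-1\ge2$, we have $\|\nabla\xi_e^r\|_{L^2}\to0$. Also $0\le\xi_e^r\le1$, and the measure of its support tends to $0$. The last assertion follows from the product rule.
\end{proof}

\begin{proposition}\label{local}
The inclusion $\cV_I\subset\cN_I$ is a weak equivalence.
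\end{proposition}
\begin{proof}
We verify $(*)$. Let $-\Delta+V-K$ be a compact family in $\cN_I$, whose parameter we omit from the notation. Its form is $q_{1,W,K}$, with $W=V-K1$. For $k\in I$, let $\nu_k$ be the midpoint of the $k$-th gap, a continuous function of the parameter. We consider families of pencils depending on the parameter, on $t\in[0,1]$ and on $\theta$. Such a family is \emph{good} if its eigenvalues always satisfy
\[
 \lambda_k<\nu_k<\lambda_{k+1}\qquad(k\in I).
\]
The family $(\sH^\theta,q_{1,W,K},1)$ is good.

We approximate it in several steps. In each step we check the hypotheses of Lemma~\ref{conv} along an arbitrary sequence for which the parameter, $t_n$ and $\theta_n$ converge. By compactness, it follows that the approximating family is eventually good. The constant $C=\max|W|$ serves for all pencils, and weak limits of $\theta_n$-periodic functions are $\theta$-periodic. In the first three steps the mass is $1$, so (i) is Rellich's theorem.

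\smallskip
\emph{Step 1: terminals.} For an edge $e=(i,j)$, put $c_e=\frac12\int_{C_i}\int_{C_j}K\ge0$. Consider on $\sH_h^\theta$ the forms
\[
 q^h_t(u)=q_{1,W,(1-t)K}(u)+t\sum_{e\bmod\Gamma}c_e|\partial_eu|^2 .
\]
The sum equals
\[
 \frac12\int_\Omega\int_{\R^d}1_{Z_h}(x,y)\,K(x,y)\,|\Pi_hu(x)-\Pi_hu(y)|^2\,dy\,dx,
\]
where $Z_h$ is the union of the sets $C_i\times C_j$ over all edges. As $h\to0$, we have $1_{Z_h}\to1$ almost everywhere. Let $h_n\to0$, and let $u_n\rightharpoonup u$ with $u_n\in\sH_{h_n}^{\theta_n}$. By Lemma~\ref{term}(b) and the uniform decay of $K$, the two nonlocal terms together converge to the nonlocal term of $q_{1,W,K}(u)$. Lower semicontinuity of $\|\nabla u\|^2$ then gives (ii), and Lemma~\ref{term}(c) gives (iii). We fix $h$ so small that $(\sH_h^\theta,q_t^h,1)$ is good.

Let $f:\R^d\to\R^d$ be obtained by applying $M_h$ to the coordinate functions. It is constant on each ball, and $f(x+\gamma)=f(x)+\gamma$. So multiplication by $e^{i(\theta_n-\theta)\cdot f}$ is a map $J_n:\sH_h^\theta\to\sH_h^{\theta_n}$, and $J_nu\to u$ in $H^1$.

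\smallskip
\emph{Step 2: wires.} Put $\tau^r=\sum_ec_e\tau_e^r$, a smooth invariant function, and consider on $\sH_h^\theta$ the forms $q_{1+t\tau^r,W,(1-t)K}$. We have
\[
 \int\tau^r|\nabla u|^2=\sum_{e\bmod\Gamma}c_e\int_{\R^d}\tau_e^r|\nabla u|^2 .
\]
Let $r_n\to0$, with limit form $q_t^h$. Then (ii) follows from \eqref{low}. Bounded functions are dense in $\sH_h^\theta$, by truncation of the modulus. On them $R_n=L_{r_n}J_n$ satisfies (iii), by Lemma~\ref{wire}. We fix $r$ so small that this family is good.

\smallskip
\emph{Step 3: finite conductivity in the terminals.} Consider on all of $\sH^\theta$ the forms
\begin{equation}\label{leg2}
 q_{1+N\beta_h+t\tau^r,\,W,\,(1-t)K},\qquad t\in[0,1],
\end{equation}
and let $N\to\infty$, the limit being the family of Step 2. If the energies of $u_n\rightharpoonup u$ are bounded, then $\int\beta_h|\nabla u|^2=0$, so $u\in\sH_h^\theta$. Dropping the term $N\beta_h$ gives (ii), and $R_n=J_n$ gives (iii). We fix $N$ so large that \eqref{leg2} is good.

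The family on $\sH^\theta$ given by
\begin{equation}\label{leg1}
 q_{1+tN\beta_h,\,W,\,K},\qquad t\in[0,1],
\end{equation}
is also good. These forms dominate $q_{1,W,K}$, so $\lambda_{k+1}>\nu_k$. They agree with $q_0^h$ on $\sH_h^\theta$, so $\lambda_k<\nu_k$.

Following \eqref{leg1} and then \eqref{leg2}, and reparametrizing, we get a good family $(\sH^\theta,q_{\sigma_t,W,K_t},1)$. Here $\sigma_0=1$, $K_0=K$, $K_1=0$, and each $K_t$ is a multiple of $K$.

\smallskip
\emph{Step 4: the mass.} To apply \eqref{liou}, the mass must equal the conductivity. Let $m_t=\max_x\sigma_t(x)$, a constant depending continuously on $t$ and on the parameter. The family $(\sH^\theta,q_{\sigma_t,W,K_t},m_t)$ is good for the levels $\nu_k/m_t$. For a new mesh $h'$, put
\[
 \sigma_t'=\sigma_t+(m_t-\sigma_t)\beta_{h'}\ge\sigma_t ,
\]
and consider the pencils $(\sH^\theta,q_{\sigma'_t,W,K_t},\sigma_t')$ as $h'\to0$. Condition (i), with limit mass $m_t$, is Lemma~\ref{term}(a). Condition (ii) follows from $\sigma'_t\ge\sigma_t$. Condition (iii) follows from Lemma~\ref{term}(c), since the gradients of the functions constructed there vanish where $\beta_{h'}>0$. So for small $h'$ these pencils are good for the levels $\nu_k/m_t$.

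The operators \eqref{liou} attached to $(\sigma_t',W,K_t)$ therefore form a homotopy in $\cN_I$. It starts at the given family, because $\sigma_0'=1$. It ends in $\cV_I$, and the members with $K=0$ stay in $\cV_I$ throughout.
\end{proof}

\section{The homotopy type of $\cV_I$}\label{s5}

We can now assemble the three comparisons.

\begin{theorem}\label{main}
Let $d\ge3$, let $G$ be a crystallographic group of $\R^d$ without mirrors, and let $I=\{k_1<\dots<k_p\}$. Then
\[
 \Phi:\cV_I\to\cP_I
\]
is a weak homotopy equivalence. In particular:
\begin{enumerate}
\item Two potentials in $\cV_I$ are joined by a path in $\cV_I$ if and only if their Bloch bundles $E_1,\dots,E_p$ are respectively isomorphic.
\item Bloch bundles $E_1,\dots,E_p$ of ranks $k_a-k_{a-1}$ arise from a potential in $\cV_I$ if and only if $\eps(E_1)\ne0$.
\item On the corresponding component, $\pi_n(\cV_I)\cong\pi_{n-1}(\cG)$ for $n\ge1$, where $\cG$ is the group \eqref{gauge}.
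\end{enumerate}
\end{theorem}
\begin{proof}
The map is the composite $\cV_I\to\cN_I\to\cP_I^+\to\cP_I$. The three arrows are weak equivalences by Proposition~\ref{local}, Proposition~\ref{nonlocal} and Lemma~\ref{flags}. The remaining statements follow from Lemma~\ref{class}.
\end{proof}

Consider the case where $G=\Gamma$ is a lattice. The condition $\eps(E_1)\ne0$ is then automatic. We use the following results of De Nittis and Gomi \cite{DG} on Real bundles over $\B$. Line bundles are trivial for every $d$. All bundles are trivial for $d\le3$. For $d=4$, bundles of a given rank at least two are classified by their second Chern number, which takes exactly the even values.

\begin{theorem}\label{lattice}
Let $G$ be a lattice in $\R^d$.
\begin{enumerate}
\item If $d=3$, then $\cV_I$ is nonempty and path connected for every $I$.
\item If $d=4$ and $k\ge2$, the second Chern number is a bijection $\pi_0(\cV_{\{k\}})\to2\Z$.
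\item If $d\ge3$, then $\cV_{\{1,\dots,p\}}$ is weakly equivalent to $(\R^d/\Gamma)^p\times(\R P^\infty)^{p-1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first two statements follow from Theorem~\ref{main} and the classification just quoted. In the third, each $E_a$ is the trivial line bundle. An automorphism of it is a map $g:\B\to U(1)$ with $g(-\theta)=\overline{g(\theta)}$. Such a map is uniquely of the form $\pm e^{i\gamma\cdot\theta}e^{if(\theta)}$, with $\gamma\in\Gamma$ and $f$ an odd real function on $\B$. It fixes $v$ when the sign is $+$. Thus $\cG$ has contractible components, and $\pi_0(\cG)=\Gamma^p\times(\Z/2)^{p-1}$.
\end{proof}

We end this section with the two hypotheses of Theorem~\ref{main}.

\begin{remark}\label{mirror}
Mirrors impose further conditions. Let $G$ be generated by $\Z^d$ and the reflection $x_1\mapsto-x_1$. At $\theta=0$, the even and odd eigenfunctions solve the Neumann and the Dirichlet problem on the slab $0<x_1<\frac12$. By the min-max principle, there are at least as many even as odd eigenfunctions below any gap. So the trivial Real bundle of rank three, with the mirror acting by $\operatorname{diag}(1,-1,-1)$, defines a component of $\cP_{\{3\}}$ which $\cV_{\{3\}}$ does not reach.
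\end{remark}

\begin{remark}\label{plane}
The theorem fails for $G=\Z^2$ and $I=\{2\}$. On $\cP_I$, consider the real line bundle orthogonal to $v$ in the range of $\eps(P_1)$. Using projections of the form $1\otimes Q$ on $\ell^2(G)\otimes L^2(D)$, we get for every $n$ a map $\R P^n\to\cP_I$ which pulls it back to the tautological bundle. Over $\cV_I$, the line bundle is spanned by the second periodic eigenfunction. The vanishing order of this function at the origin is bounded independently of $V$, by Cheng's argument \cite{Cheng}, which uses only Courant's theorem and the local structure of nodal sets. Taking a jet at the origin therefore embeds the line bundle in a trivial bundle of fixed rank $N$. The tautological bundle on $\R P^N$ admits no such embedding.
\end{remark}

\section{An application to Wannier functions}\label{s6}

Let $V\in\cV_{\{k\}}$, and let $P$ be the spectral projection below the $k$-th gap. A \emph{localized Wannier basis} consists of complex functions $w_1,\dots,w_k$ with
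\[
 \sum_{\gamma\in\Gamma}\|w_a\|_{L^2(\Omega+\gamma)}<\infty
\]
whose $\Gamma$-translates form an orthonormal basis of the range of $P$ in $L^2(\R^d;\C)$. The sums $w_a^\theta=\sum_\gamma e^{i\theta\cdot\gamma}w_a(\cdot-\gamma)$ then form a continuous frame of the Bloch bundle. If $V$ is even, we call the basis \emph{symmetric} if each $w_a(-x)$ is a scalar multiple of a $\Gamma$-translate of some $w_b$.

\begin{theorem}\label{wannier}
\begin{enumerate}
\item For every lattice in $\R^d$, $d\ge4$, and every $k\ge2$, there is a smooth real periodic potential whose $k$-th gap is open and for which $P$ has no localized Wannier basis.
\item There is a smooth, real, even, $\Z^3$-periodic potential whose second gap is open and for which $P$ has no symmetric localized Wannier basis.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1), take a Real bundle of rank $k$ over the four-dimensional torus with nonzero second Chern number, and pull it back to $\B$ by a coordinate projection. It is nontrivial as a complex bundle. By Theorem~\ref{main}, it is the Bloch bundle of a potential in $\cV_{\{k\}}$.

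For (2), take $G=\Z^3\rtimes\{\pm1\}$, which has no mirrors. The Hermitian matrix
\[
 \begin{pmatrix}1+\cos\theta_1+\cos\theta_2&\sin\theta_1-i\sin\theta_2\\ \sin\theta_1+i\sin\theta_2&-1-\cos\theta_1-\cos\theta_2\end{pmatrix}
\]
is invertible for all $\theta\in\B$. Let $L_\theta$ be its positive eigenline. The involution $\operatorname{diag}(1,-1)$ maps $L_\theta$ to $L_{-\theta}$. Put $E_\theta=L_\theta\oplus\overline{L_{-\theta}}$. With the Real structure that conjugates and exchanges the summands, and with this involution acting on both, $E$ is a Bloch bundle for $G$ of rank two. The inversion acts on $E_\theta$ by $+1$ at
\[
 \theta=(0,0,0),\quad(\pi,0,0),\quad(0,\pi,0),
\]
and by $-1$ at $\theta=(\pi,\pi,0)$. In particular $\eps(E)\ne0$, so $E$ is the Bloch bundle of an even potential in $\cV_{\{2\}}$.

Suppose that this potential had a symmetric localized Wannier basis, with $w_a(-x)=c_aw_{b}(x-\gamma_a)$. For $\theta\in\pi\Z^3$, this gives
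\[
 w_a^\theta(-x)=c_a\,e^{i\theta\cdot\gamma_a}\,w_{b}^\theta(x).
\]
The action at $\theta=0$ forces $b=a$ and $c_a=1$. The actions at $(\pi,0,0)$ and $(0,\pi,0)$ force the first two coordinates of $\gamma_a$ to be even. The inversion would then act by $+1$ at $(\pi,\pi,0)$, a contradiction.
\end{proof}

\end{document}
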